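\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title[Bounded Killing vector fields and the Chebyshev norm]{Bounded Killing vector fields\\ and the Chebyshev norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a connected Lie group $G$ act effectively by isometries on a connected Riemannian manifold. Xu and Nikonorov proved that if $X\in\fg=\mathrm{Lie}(G)$ induces a bounded Killing vector field, then its Levi component lies in a compact semi-simple ideal of $\fg$, and its radical component lies in the center of the nilradical. We give a short elementary proof. The supremum of the length is an $\Ad(G)$-invariant norm on the ideal of all such $X$. So the whole of $\fg$ acts on this ideal by skew-symmetric operators, and the theorem follows by taking one orthogonal complement. We also recover their classification of bounded Killing vector fields on homogeneous spaces, by a proof which works for all cocompact actions.
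\smallskip

\textbf{Mathematics Subject Classification (2020)}: 22E60, 53C20, 53C30.

\textbf{Key words}: bounded Killing vector field; Chebyshev norm; compact ideal; Levi decomposition; nilradical
\end{abstract}

\maketitle

\section{Introduction}

In \cite{XN}, M. Xu and Yu.\,G. Nikonorov described the position of a bounded Killing vector field, i.e. one of bounded length, inside a Lie algebra of Killing vector fields. Their starting point was the conjecture in \cite{Ni} that, for a semi-simple group of isometries, every Killing vector field of constant length is a compact vector of the Lie algebra. The purpose of this paper is to give a simpler proof of their results.

Throughout, $G$ is a connected Lie group with an effective isometric action on a connected Riemannian manifold $M$. We do not require $M$ to be complete, or $G$ to be closed in the isometry group. We write $\fr$ and $\fn$ for the radical and the nilradical of $\fg=\mathrm{Lie}(G)$, and fix any Levi decomposition
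$$
\fg=\fr+\fs,\qquad \fs=\fs_c\oplus\fs_{nc},
$$
where $\fs_c$ and $\fs_{nc}$ are the sums of the compact and of the noncompact simple ideals of $\fs$. The components of $X\in\fg$ in $\fr$ and $\fs$ are $X_r$ and $X_s$. The symbol $\fc_{\mathfrak p}(\mathfrak q)$ stands for the centralizer of $\mathfrak q$ in $\mathfrak p$, and $\fc(\mathfrak p)$ for the center of $\mathfrak p$. Finally,
$$
\fb=\{X\in\fg \mid \text{the Killing vector field induced by $X$ is bounded}\}.
$$

The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.3]{XN}}]\label{main}
For every $X\in\fb$,
\begin{enumerate}
\item $X_s$ belongs to $\fc_{\fs_c}(\fr)$, which is a compact semi-simple ideal of $\fg$;
\item $X_r$ belongs to $\fc(\fn)$.
\end{enumerate}
\end{theorem}

For semi-simple $G$ it says that $X$ lies in a compact ideal, which is the solution of the conjecture given in \cite[Theorem 1.2]{XN}. For general $G$ it has a spectral consequence.

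\begin{corollary}[{\cite[Corollary 1.4 and Theorem 4.1]{XN}}]\label{jordan}
For $X\in\fb$, the vectors $X_s$ and $X_r$ are the same for all Levi subalgebras, and $\ad(X_s)$ and $\ad(X_r)$ are the semi-simple and nilpotent parts of $\ad(X)$. The operators $\ad(X)$ and $\ad(X_s)$ have the same characteristic polynomial, and its roots lie in $\mathbb{R}\sqrt{-1}$.
\end{corollary}

On a homogeneous space, $\fb$ can be found exactly. Let us call a two-dimensional subspace of $\fc_{\fc(\fn)}(\fs_{nc})$ a {\it rotation plane} if it has a basis $e_1,e_2$ such that
\begin{equation}\label{rotation}
[Y,e_1]=\beta(Y)e_2,\qquad [Y,e_2]=-\beta(Y)e_1,\qquad \forall\,Y\in\fr,
\end{equation}
for some nonzero $\beta\in\fr^*$, which necessarily vanishes on $\fn$. These equations say that $e_1-\sqrt{-1}\,e_2$ is a weight vector of weight $\sqrt{-1}\,\beta$. So the rotation planes are precisely the two-dimensional irreducible $\fr$-submodules of $\fc_{\fc(\fn)}(\fs_{nc})$ with nonzero imaginary weights. Let $\fw\subset\fc(\fn)$ be the sum of $\fc_{\fc(\fr)}(\fs_{nc})$ and all rotation planes.

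\begin{theorem}\label{homogeneous}
Suppose that $M=G/H$ is homogeneous or, more generally, that $M=G\cdot C$ for a compact set $C\subset M$. Then
$$
\fb=\fc_{\fs_c}(\fr)\oplus\fw=\{X\in\fg\mid \Ad(G)X\text{ is bounded in }\fg\}.
$$
This is a compact ideal of $\fg$, with semi-simple part $\fc_{\fs_c}(\fr)$ and Abelian part $\fw$. Neither part depends on $\fs$ or on the action. In particular, they do not depend on $H$.
\end{theorem}

The homogeneous case is Theorems 1.5 and 1.6 of \cite{XN}.
\smallskip

The only earlier proof of Theorem \ref{main} that we know is the one in \cite{XN}. It studies one vector field on one orbit. To control $X_s$, it divides by the radical, passes through a maximal compactly imbedded subalgebra to a symmetric space of noncompact type, and applies a vanishing theorem of J.\,A. Wolf \cite{Wo1964}. To prove $[X,\fn]=0$, it finds an effective orbit by the principal orbit theorem and uses a special reductive decomposition. A structure lemma for $\fc_\fg(\fn)$ then joins the two halves. We need none of these steps, because we consider all bounded fields together, on the whole manifold. One averaging (Lemma \ref{key}) reduces the theorem to the first properties of ideals in a Lie algebra.

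The ingredients have the following sources. The norm we use is the {\it Chebyshev norm}, studied on compact manifolds by V.\,N. Berestovskii and Yu.\,G. Nikonorov, see \cite[Theorem 6]{BN2008} and \cite{BN2009}. M. Xu and L. Zhang \cite{XZ} used it for $\delta$-homogeneous Finsler spaces. Their Theorem 3.7, which shows that a transitive group generated by certain bounded Killing vector fields has a compact Lie algebra, is a forerunner of Lemma \ref{key}. Another is \cite[Lemma 4.7]{XN}, which shows, after the main theorem and for homogeneous $M$, that $G$ acts with compact closure on the Abelian part of $\fb$. Our weight argument in Section \ref{sec-homogeneous} is essentially the one following that lemma. That bounded elements centralize the nilradical goes back, in the setting of groups, to J. Tits \cite{Ti}; see also \cite{Wo2017}. Our contribution is the observation that the invariant inner product is available at the outset, on all of $\fb$ and for every $M$, and that Theorem \ref{main} can be read off from it.
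\smallskip

Section 2 collects the textbook facts we use. Section 3 proves Theorem \ref{main}. Section 4 derives Corollary \ref{jordan} and Theorem \ref{homogeneous}, and treats Finsler metrics.

\section{Preliminaries on Lie algebras and Killing vector fields}

\subsection{Some standard facts on ideals}\label{sec-ideals}

A general reference is \cite{HN}. The nilradical $\fn$ is the largest nilpotent ideal of $\fg$, so it contains every Abelian ideal. For $Y\in\fn$, the operator $\ad(Y)$ maps $\fg$ into $\fn$, and hence is nilpotent on $\fg$. A semi-simple Lie algebra equals its derived algebra, and each of its ideals is a sum of simple ideals.

A Lie algebra is {\it compact} if it has an inner product for which all its adjoint operators are skew-symmetric. This property passes to subalgebras. An Abelian ideal of a compact Lie algebra is central, since its orthogonal complement is a complementary ideal. So a compact Lie algebra with zero center is semi-simple.

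The next lemma is well known. We include its proof.

\begin{lemma}\label{largest}
The centralizer $\fc_{\fs_c}(\fr)$ is the largest compact semi-simple ideal of $\fg$. In particular, it is the same for all Levi subalgebras.
\end{lemma}

\begin{proof}
This centralizer is the kernel of the representation of $\fs_c$ on $\fr$. So it is an ideal of $\fs_c$, hence compact and semi-simple. It commutes with $\fr+\fs_{nc}$, so it is an ideal of $\fg$.

Let $\fk$ be any compact semi-simple ideal of $\fg$. Its solvable ideal $\fk\cap\fr$ is zero, so $[\fk,\fr]=0$. Thus for $Y,Z\in\fk$,
$$
[Y_s,Z_s]=[Y-Y_r,Z-Z_r]=[Y,Z]+[Y_r,Z_r].
$$
Taking $\fr$-components gives $-[Y,Z]_r=[Y_r,Z_r]$, i.e. $Y\mapsto -Y_r$ is a homomorphism from $\fk$ to $\fr$. It vanishes, because $\fk=[\fk,\fk]$ and $\fr$ is solvable. So $\fk$ is a compact ideal of $\fs$ commuting with $\fr$, and $\fk\subset\fc_{\fs_c}(\fr)$.
\end{proof}

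\subsection{Induced Killing vector fields}

A vector $X\in\fg$ induces the Killing vector field $X^*(x)=\frac{d}{dt}\big|_{t=0}\exp(tX)\cdot x$. The linear map $X\mapsto X^*$ is injective: if $X^*=0$, then every $\exp(tX)$ acts trivially, and $X=0$ by effectiveness. Differentiating $\exp(t\Ad(g)X)\cdot gx=g\exp(tX)\cdot x$ and using that $g$ is an isometry, we get
\begin{equation}\label{equivariance}
\bigl|(\Ad(g)X)^*(gx)\bigr|=|X^*(x)|,\qquad\forall\, g\in G,\ x\in M.
\end{equation}

When $M=G/H$, a vector $X$ is called {\it bounded for $G/H$} in \cite{XN} if $\Ad(G)X$ has bounded image in $\fg/\fh$. Evaluation at $o=eH$ identifies $\fg/\fh$ with $T_oM$, and $|(\Ad(g)X)^*(o)|=|X^*(g^{-1}o)|$ by (\ref{equivariance}). So these vectors are exactly the elements of $\fb$.

\section{Proof of Theorem \ref{main}}

\subsection{A key lemma}

\begin{lemma}\label{key}
The set $\fb$ is an ideal of $\fg$, and it has an inner product for which $\ad(Y)|_\fb$ is skew-symmetric for every $Y\in\fg$. In particular, $\fb$ is a compact Lie algebra.
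\end{lemma}

\begin{proof}
Since $X\mapsto X^*$ is linear and injective, $\fb$ is a linear subspace and
$$
\|X\|=\sup_{x\in M}|X^*(x)|
$$
is a norm on it. By (\ref{equivariance}), $\Ad(G)$ preserves $\fb$ and this norm. The linear isometries of a finite-dimensional normed space form a compact group. Averaging any inner product on $\fb$ over this group, we obtain an $\Ad(G)$-invariant one. Now differentiate $\Ad(\exp tY)|_\fb$ at $t=0$.
\end{proof}

\subsection{Proof of the theorem}\label{sec-proof}

Put $\fv=\fb\cap\fn$, and let $\fk$ be its orthogonal complement in $\fb$. For each $Y\in\fg$, the skew-symmetric operator $\ad(Y)|_\fb$ preserves $\fv$, and hence also $\fk$. So
$$
\fb=\fv\oplus\fk
$$
is a direct sum of ideals of $\fg$.
\smallskip

{\bf Claim 1:} $\fv\subset\fc(\fn)$.

For $Y\in\fn$, the operator $\ad(Y)|_\fb$ is both nilpotent and skew-symmetric, so it is zero. Thus $[\fn,\fv]=0$.
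\smallskip

{\bf Claim 2:} $\fk\subset\fc_{\fs_c}(\fr)$.

By the Jacobi identity, the center of the ideal $\fk$ is an ideal of $\fg$. It is Abelian, so it lies in $\fk\cap\fn=\fk\cap\fv=0$. Hence the compact ideal $\fk$ is semi-simple, and Lemma \ref{largest} applies.
\smallskip

Since $\fv\subset\fr$ and $\fk\subset\fs$, the components of $X\in\fb$ in $\fv$ and $\fk$ are $X_r$ and $X_s$. So $X_r\in\fc(\fn)$, and $X_s$ lies in $\fc_{\fs_c}(\fr)$, a compact semi-simple ideal of $\fg$ by Lemma \ref{largest}. Theorem \ref{main} is proved. \qed

\section{Applications}

\subsection{The Jordan decomposition and the spectrum}

\begin{proof}[Proof of Corollary \ref{jordan}]
The ideals $\fv$ and $\fk$ were defined without reference to $\fs$, so $X_r$ and $X_s$ do not depend on it. The operator $\ad(X_s)$ is zero on $\fr+\fs_{nc}$ and skew-symmetric on $\fs_c$ for an invariant inner product. So it is semi-simple with imaginary eigenvalues. The operator $\ad(X_r)$ is nilpotent because $X_r\in\fn$, and the two operators commute because $[X_s,\fr]=0$. Hence they are the semi-simple and nilpotent parts of $\ad(X)$. Every operator has the same characteristic polynomial as its semi-simple part.
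\end{proof}

\subsection{Bounded Killing vector fields for transitive and cocompact actions}\label{sec-homogeneous}

Here we use two more classical facts. One is the inclusion $[\fr,\fr]\subset\fn$. The other is Weyl's theorem that a connected Lie group with compact semi-simple Lie algebra is compact. Denote by $\fb_0$ the linear subspace of all $X\in\fg$ for which $\Ad(G)X$ is bounded.

\begin{proof}[Proof of Theorem \ref{homogeneous}]
We prove three inclusions.
\smallskip

{\bf Step 1:} $\fb\subset\fc_{\fs_c}(\fr)\oplus\fw$.

By Claim 2, it is enough to show $\fv\subset\fw$. A noncompact simple Lie algebra cannot embed in the compact Lie algebra $\mathfrak{so}(\fb)$, so every simple ideal of $\fs_{nc}$ acts on $\fb$ by zero. With Claim 1, this gives $\fv\subset\fc_{\fc(\fn)}(\fs_{nc})$. Since $[\fr,\fr]\subset\fn$, the skew-symmetric operators $\ad(Y)|_\fv$, $Y\in\fr$, commute. Diagonalizing them simultaneously over $\mathbb{C}$, we split $\fv$ into their common kernel and planes of the form (\ref{rotation}). The common kernel lies in $\fc_{\fc(\fr)}(\fs_{nc})$. So $\fv\subset\fw$.
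\smallskip

{\bf Step 2:} $\fc_{\fs_c}(\fr)\oplus\fw\subset\fb_0$.

Let $S_c$, $S_{nc}$ and $R$ be the connected subgroups of $G$ with Lie algebras $\fs_c$, $\fs_{nc}$ and $\fr$. The first two commute and the third is normal, so $S_cS_{nc}R$ is a subgroup. It contains a neighborhood of $e$, and therefore equals $G$.

It suffices to consider $X$ in $\fc_{\fs_c}(\fr)$, in $\fc_{\fc(\fr)}(\fs_{nc})$, or in a rotation plane. In the first two cases $\Ad(R)X=\{X\}$. In the third, $\Ad(R)X$ lies on a circle in that plane, by (\ref{rotation}). In all cases $\Ad(R)X$ is bounded and is fixed pointwise by $S_{nc}$. As $S_c$ is compact, $\Ad(G)X=\Ad(S_c)\Ad(R)X$ is bounded.
\smallskip

{\bf Step 3:} $\fb_0\subset\fb$.

Let $X\in\fb_0$. Every point of $M$ has the form $gx$ with $g\in G$ and $x\in C$, and $|X^*(gx)|=|(\Ad(g^{-1})X)^*(x)|$ by (\ref{equivariance}). The continuous function $(Y,x)\mapsto|Y^*(x)|$ is bounded on the compact set $\overline{\Ad(G)X}\times C$. So $X\in\fb$.
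\smallskip

The three spaces therefore coincide, which forces $\fk=\fc_{\fs_c}(\fr)$ and $\fv=\fw$. These are the derived algebra and the center of the compact ideal $\fb=\fb_0$, and $\fb_0$ is defined in terms of $G$ alone.
\end{proof}

The assumption on the action is used only in Step 3. It cannot be dropped: for $\mathrm{SO}(3)$ acting on $\mathbb{R}^3$, we have $\fb=0$ and $\fb_0=\fg$.

\subsection{Finsler metrics}

It is remarked in \cite{XN} that the results hold for a Finsler metric $F$ as well. If $F$ is reversible, our proofs apply with $F$ in place of $|\cdot|$. The following change covers every $F$.

Since $\fg$ is finite-dimensional, there are points $x_1,\dots,x_m\in M$ such that the linear map $Y\mapsto(Y^*(x_1),\dots,Y^*(x_m))$ is injective on $\fg$. If $F(X^*)$ is bounded on $M$, then (\ref{equivariance}), written for $F$, shows that $\Ad(G)X$ has bounded image under this map. Hence $\fb\subset\fb_0$. For any norm $\nu$ on $\fg$, the formula $\|Y\|=\sup_{g\in G}\nu(\Ad(g)Y)$ defines an $\Ad(G)$-invariant norm on $\fb_0$. Lemma \ref{key}, Section \ref{sec-proof} and Step 1 use nothing about $\fb$ except that it is an $\Ad(G)$-invariant subspace with such a norm, so they apply to $\fb_0$. Steps 2 and 3 are unchanged. This proves Theorem \ref{main}, Corollary \ref{jordan} and Theorem \ref{homogeneous} for Finsler manifolds.

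\end{document}
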